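\documentclass[leqno,11pt]{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lemme}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{cor}{Corollary}[section]
\theoremstyle{remark}
\newtheorem{rmk}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\cN}{\mathcal N}
\newcommand{\e}{\varepsilon}
\newcommand{\D}{\Delta}
\newcommand{\wh}{\widehat}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\dive}{div}

\begin{document}

\title[On the semicontinuity of the radius of analyticity]
{On the semicontinuity of the radius of analyticity and the far
dissipation range of solutions to the Navier-Stokes equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the radius of analyticity in space of a strong solution to the
three-dimensional Navier-Stokes equations is a lower semicontinuous function
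of time and of the initial data in $H^{\frac12}(\R^3)$. This establishes a
conjecture of Herbst and Skibsted. We then show that at any positive time
where the radius $R$ is finite, the dyadic averages of $e^{2Rk}E(k)$, with
$E$ the energy spectrum, have an upper limit at least equal to a universal
constant times $R^2$. As a consequence, the exponent in an asymptotic law
$E(k)\asymp k^\alpha e^{-2Rk}$ cannot be negative.
\end{abstract}

\maketitle

\section{Introduction}

This paper deals with the incompressible Navier-Stokes system on
$\R^+\times\R^3$,
$$
{\rm(NS)}\quad\left\{
\begin{array}{l}
\partial_t u-\D u=Q(u,u)\,,\quad \dive u=0\,,\\
u_{|t=0}=u_0\,,
\end{array}\right.
\quad\hbox{with}\quad Q(f,g):=-\mathbb P\,(f\cdot\nabla g)\,,
$$
where $\mathbb P$ is the Leray projector. Initial data are real, divergence
free, and belong to the inhomogeneous space $H^{\frac12}(\R^3)$. We denote
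by $u\in C([0,T^*(u_0)[;H^{\frac12})$ the maximal Fujita-Kato
solution~\cite{FK}, and by $v$ the one associated with $v_0$. The Fourier
transform is normalized to be unitary. For $\rho\geq0$, let $G_\rho$ be the
space of $\C^3$-valued divergence free vector fields such that
$$
\|f\|_\rho:=\|e^{\rho|D|}f\|_{L^2}<\infty\,.
$$
As in~\cite{HS}, the radius of analyticity is
$$
\rad f:=\sup\{\rho\geq0\,;\ f\in G_\rho\}\in[0,\infty]\,,
\quad\hbox{and we set}\quad R(t):=\rad u(t)\,.
$$
It has long been known that $R(t)$ is positive for $t>0$ (see
\cite{FT,GK,LR} among others). We shall use this in the following form.

\begin{theo}\label{classical}
Let $0<t_0<T^*(u_0)$. There are positive numbers $\rho_0$, $\tau<t_0$,
$\e_0$ and $C_0$ such that if $\|v_0-u_0\|_{H^{\frac12}}\leq\e_0$, then
$T^*(v_0)>t_0+\tau$, the solution $v$ belongs to
$C([t_0-\tau,t_0+\tau];G_{\rho_0})$, and
$$
\|v(t)-u(t)\|_{\rho_0}\leq C_0\|v_0-u_0\|_{H^{\frac12}}
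\quad\hbox{for}\quad|t-t_0|\leq\tau\,.
$$
\end{theo}

For global solutions this is contained in \cite[Theorem 1.5]{HS}. In general
it results from two classical facts. The flow is locally Lipschitz in
$H^{\frac12}$ as long as $u$ exists (see \cite{BCD,GIP}). Moreover, for small
$s$, the fixed point argument with the weight $e^{\sqrt s|D|}$ makes the
time $s$ map Lipschitz from a fixed neighborhood of $u(t_0)$ in
$H^{\frac12}$ to $G_{\sqrt s}$ (see \cite{HS,LR}).

The number $\rho_0$ is whatever the fixed point argument provides, and it may
be much smaller than $R(t_0)$. Lower bounds for $R(t)$ at small and large
times have been refined in \cite{HS,CGZ,LZ}; for instance
$R(t)/\sqrt t\to\infty$ as $t\to0$. Much less is known about the function $R$
itself. In the remark following Theorem~1.5 of \cite{HS}, Herbst and Skibsted
conjectured that for any global solution and any $t>0$,
\begin{equation}\label{conj}
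\liminf_{\|v_0-u_0\|_{H^{1/2}}\to0}\rad v(t)\geq\rad u(t)\,.
\end{equation}
They obtained partial results \cite[Proposition 7.8 and Corollary 7.10]{HS},
and to our knowledge the conjecture has remained open. The difficulty is that
a perturbation argument at time $t$ requires bounds on $u$ in a strip of
almost the same width at slightly \emph{earlier} times, whereas the equation
cannot be solved backwards, even for analytic data. Our first theorem
provides these bounds.

\begin{theo}\label{main1}
Let $0<t_0<T^*(u_0)$ and $0<\rho<R(t_0)$.
\begin{itemize}
\item[(a)] The solution $u$ extends to a bounded holomorphic function from a
complex disc centered at $t_0$ to $G_\rho$.
\item[(b)] There are positive numbers $T$, $\e$ and $C$ such that if
$\|v_0-u_0\|_{H^{\frac12}}\leq\e$, then
$$
\|v(t)-u(t)\|_\rho\leq C\|v_0-u_0\|_{H^{\frac12}}
\quad\hbox{for}\quad|t-t_0|\leq T\,.
$$
\end{itemize}
In particular $(t,u_0)\mapsto\rad u(t)\in\,]0,\infty]$ is lower
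semicontinuous on the set $\{0<t<T^*(u_0)\}$, and \eqref{conj} holds.
\end{theo}

Next we look at the boundary of the strip of analyticity. Define the energy
spectrum by
$$
E(t,k):=\int_{|\xi|=k}|\wh u(t,\xi)|^2\,dS(\xi)\,.
$$
In the far dissipation range, that is as $k\to\infty$, it is expected to
behave like $k^\alpha e^{-2Rk}$, where $\alpha$ reflects the strength of the
complex singularities closest to the real domain \cite{FM,SSF}. The value of
$\alpha$ has been much debated. Kraichnan's closure~\cite{Kr} gives
$\alpha=3$, the simulations of \cite{CDH} give $\alpha\approx3.3$, and fits
at lower wavenumbers have produced negative values \cite{KM}; see \cite{BS}
for a recent discussion. Gevrey estimates bound $E$ from above, and we know of
no rigorous restriction on $\alpha$. We obtain the following one.

\begin{theo}\label{main2}
There is a universal constant $c_*>0$ such that the following holds for any
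solution of {\rm(NS)}.
\begin{itemize}
\item[(a)] At every time $t\in\,]0,T^*(u_0)[$ where $R(t)$ is finite,
\begin{equation}\label{nogrowth}
\liminf_{h\to0^+}\frac{R(t+h)-R(t)}{\sqrt h}\leq0
\end{equation}
and
\begin{equation}\label{spectrum}
\limsup_{K\to\infty}\frac1K\int_K^{2K}e^{2R(t)k}E(t,k)\,dk\geq c_*R(t)^2\,.
\end{equation}
\item[(b)] At all those times, except for a set of Hausdorff dimension at
most $\frac12$,
\begin{equation}\label{leray}
\liminf_{\rho\to R(t)^-}\,\bigl(R(t)-\rho\bigr)\|u(t)\|_\rho^2
\geq c_*R(t)^2\,.
\end{equation}
\end{itemize}
\end{theo}

With viscosity $\nu$, the constant $c_*$ becomes $c_*\nu^2$. Inequality
\eqref{leray} is an analogue of Leray's blow-up rates, with $\rho$ in the role
of time. Inequality \eqref{nogrowth} says that the parabolic growth of the
radius, which always takes place for rough data at $t=0$, takes place at no
later time. A different failure of growth was recently exhibited in
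\cite{CLNZ} for model equations. Theorem~\ref{main2} has the following
consequences.

\begin{cor}\label{coro}
Let $\rho>0$.
\begin{itemize}
\item[(a)] Let $0<t<T^*(u_0)$. If $E(t,k)=o(e^{-2\rho k})$ as $k\to\infty$,
or if $e^{\rho|D|}u(t)$ belongs to $H^{-\frac12}$, then $R(t)>\rho$. In
particular, if $E(t,k)\asymp k^\alpha e^{-2\rho k}$ as $k\to\infty$, then
$\alpha\geq0$.
\item[(b)] The set of $(t,u_0)$ such that $0<t<T^*(u_0)$ and
$u(t)\in G_\rho$ is open.
\end{itemize}
\end{cor}

These statements concern instantaneous spectra in the limit $k\to\infty$, not
averaged spectra or fits over a finite range. We do not decide for which
solutions $R(t)$ is finite, nor whether the value $\alpha=0$ is attained.
The periodic case is covered in Remark~\ref{torus}.

Both theorems rest on the idea of Chemin, Gallagher and Zhang \cite{CGZ},
itself motivated by \cite{HS}. Using the weight
$$
\exp\Bigl(-\frac{\delta^2t}{2T^2}+\frac{\delta t}{T}|\xi|\Bigr)
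$$
on a time interval $[0,T]$, one gains an amount $\delta$ of analyticity at the
cost of a factor $e^{\delta^2/2T}$, which can be paid for by smallness. We
apply this to the difference between $u$ and an approximate solution built
from the single vector field $u(t_0)$. At distance $T$ from $t_0$ this
difference is of size $e^{-c/T}$, so the gain does not shrink with $T$, and
finitely many repetitions prove Theorem~\ref{main1}. It follows that $R$ is
superharmonic in complex time, which forbids growth like $\sqrt h$ along a
ray. If \eqref{spectrum} failed, the same weight would produce exactly this
growth.

Several classical tools are also used. The approximate solution comes from
iteration in a scale of spaces, as in the abstract Cauchy-Kovalevskaya theorem
\cite{Ni}, stopped at an optimal order as in averaging theory \cite{Ne}. The
superharmonicity of radii of convergence goes back to Hartogs, and
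Lemma~\ref{beurling} is an estimate of Beurling type. The exponent in
\eqref{spectrum} comes from a null structure of $Q$, in the sense familiar for
wave equations \cite{KlM}. A similar interplay between the symbol and the
defect in the triangle inequality appears in the SQG model of \cite{CLNZ}.

\section{Proof of Theorem \ref{main1}}

We start with a law of product. The exponential weight forces interacting
frequencies to be almost parallel, and $Q$ vanishes on parallel frequencies.
This gains one derivative over the usual estimate.

\begin{lemme}\label{product}
Let $\rho>0$ and $\Phi(\xi)=\rho|\xi|+\phi(\xi)$, where $\phi$ is continuous,
nonnegative and subadditive. For divergence free $f$ and $g$, set
$\Pi:=\|e^{\Phi(D)}f\|_{L^2}\|e^{\Phi(D)}g\|_{L^2}$. Then
\begin{equation}\label{prod1}
e^{\Phi(\xi)}\bigl|\wh{Q(f,g)}(\xi)\bigr|\leq
C\bigl(\rho^{-1}|\xi|^{\frac32}+\rho^{-2}|\xi|^{\frac12}\bigr)J(\xi)
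\quad\hbox{with}\quad\|J\|_{L^2}=\Pi\,,
\end{equation}
and for $0<s\leq\rho^2$,
\begin{equation}\label{prod2}
\bigl\|e^{\frac s2\D}e^{\Phi(D)}Q(f,g)\bigr\|_{L^2}\leq
C\rho^{-1}s^{-\frac34}\,\Pi\,.
\end{equation}
The constant $C$ is universal.
\end{lemme}

\begin{proof}
Fix $\xi\neq0$ and write
$$
k=|\xi|\,,\quad a=|\eta|\,,\quad b=|\xi-\eta|\,,\quad
p=a+b-k\geq0\,,\quad q=a-b\in[-k,k]\,.
$$
Since $\eta\cdot\wh f(\eta)=0$, we have
$|\xi\cdot\wh f(\eta)|\leq a^{-1}|\xi\wedge\eta|\,|\wh f(\eta)|$. Moreover
$\Phi(\xi)\leq\Phi(\eta)+\Phi(\xi-\eta)-\rho p$. By the Cauchy-Schwarz
inequality, the left-hand side of \eqref{prod1} is at most
$CI(\xi)^{\frac12}J(\xi)$, where
$$
I(\xi):=\int_{\R^3}\frac{|\xi\wedge\eta|^2}{a^2}\,e^{-2\rho p}\,d\eta\,,
\qquad
J^2:=\bigl(e^{2\Phi}|\wh f|^2\bigr)\star\bigl(e^{2\Phi}|\wh g|^2\bigr)\,.
$$
After integration in the angle around $\xi$, the measure $d\eta$ becomes
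$\pi k^{-1}ab\,dp\,dq$. Heron's formula reads
$4|\xi\wedge\eta|^2=p(p+2k)(k+q)(k-q)$. As $k+q\leq2a$ and $2b\leq p+2k$, we
get
\begin{align*}
I(\xi)&=\frac\pi{4k}\int_0^\infty\!\!\int_{-k}^k
p(p+2k)(k-q)\frac{(k+q)b}{a}\,e^{-2\rho p}\,dq\,dp\\
&\leq\frac{\pi k}2\int_0^\infty p(p+2k)^2e^{-2\rho p}\,dp
\leq\pi\bigl(\rho^{-2}k^3+\rho^{-4}k\bigr)\,.
\end{align*}
This proves \eqref{prod1}. Inequality \eqref{prod2} follows, because
$\rho^{-2}s^{-\frac14}\leq\rho^{-1}s^{-\frac34}$ when $s\leq\rho^2$.
\end{proof}

The next lemma is our version of the estimate of \cite{CGZ}. It will be used
four times.

\begin{lemme}\label{key}
There is a universal constant $c_1>0$ with the following property. Let
$0<\rho_0\leq\rho$, $\delta\geq0$, $0<T\leq\rho_0^2$ and
$\rho(t):=\rho+\delta t/T$. Let $w,V\in C([0,T];G_{\rho_0})$ and
$F\in C([0,T];G_0)$ satisfy
\begin{equation}\label{eqw}
\partial_tw-\D w=Q(V,w)+Q(w,V)+Q(w,w)+F\,.
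\end{equation}
Let $A>0$ be such that
\begin{equation}\label{defA}
\sup_{0<t\leq T}t^{\frac14}\|e^{\frac t2\D}w(0)\|_\rho
+T^{\frac54}\sup_{0\leq t\leq T}\|F(t)\|_{\rho(t)}\leq A\,,
\end{equation}
and assume that
\begin{equation}\label{small}
T^{\frac14}\sup_{0\leq t\leq T}\|V(t)\|_{\rho(t)}\leq c_1\rho_0
\quad\hbox{and}\quad e^{\frac{\delta^2}{2T}}A\leq c_1\rho_0\,.
\end{equation}
Then $\|w(T)\|_{\rho+\delta}\leq2\,e^{\frac{\delta^2}{2T}}\,T^{-\frac14}A$.
\end{lemme}

\begin{proof}
In order to handle finite quantities only, we truncate the weight. Set
$$
\Phi_n(t,\xi):=\rho_0|\xi|+\bigl(\rho(t)-\rho_0\bigr)\min(|\xi|,n)\,,\qquad
W_n(t):=e^{-\frac{\delta^2t}{2T^2}}\|e^{\Phi_n(t,D)}w(t)\|_{L^2}\,,
$$
and $Y_n(t):=\sup_{0\leq s\leq t}s^{\frac14}W_n(s)$. The function $Y_n$ is
continuous and vanishes at $0$. Since
$\frac\delta T|\xi|\leq\frac{\delta^2}{2T^2}+\frac12|\xi|^2$, we have for
$s\leq t$
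$$
\Phi_n(t,\xi)-\frac{\delta^2t}{2T^2}-(t-s)|\xi|^2\leq
\Phi_n(s,\xi)-\frac{\delta^2s}{2T^2}-\frac{t-s}2|\xi|^2\,.
$$
We insert this in Duhamel's formula and apply \eqref{prod2} with $\rho_0$ in
place of $\rho$, which is allowed because $\min(|\xi|,n)$ is subadditive. This
gives
\begin{multline*}
W_n(t)\leq\|e^{\frac t2\D}w(0)\|_\rho+\int_0^t\|F(s)\|_{\rho(s)}\,ds\\
+\frac C{\rho_0}\int_0^t(t-s)^{-\frac34}
\Bigl(2\|V(s)\|_{\rho(s)}+e^{\frac{\delta^2}{2T}}W_n(s)\Bigr)W_n(s)\,ds\,.
\end{multline*}
Now $\|V(s)\|_{\rho(s)}\leq c_1\rho_0s^{-\frac14}$, and
$t^{\frac14}\int_0^t(t-s)^{-\frac34}s^{-\frac12}ds$ is a finite constant.
Hence, for a universal constant $C_1$,
$$
Y_n(t)\leq A+C_1\Bigl(2c_1+\rho_0^{-1}e^{\frac{\delta^2}{2T}}Y_n(t)\Bigr)
Y_n(t)\,.
$$
Take $c_1:=1/(16C_1)$. As long as $Y_n(t)\leq2A$, this inequality and
\eqref{small} give $Y_n(t)\leq A+\frac14Y_n(t)$, that is
$Y_n(t)\leq\frac43A$. By continuity $Y_n(T)\leq2A$, and we conclude by
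monotone convergence as $n\to\infty$.
\end{proof}

We now come to the main step. Let us write $\cN(f):=\D f+Q(f,f)$ and
$D_r:=\{z\in\C\,;\ |z|<r\}$.

\begin{prop}\label{backward}
Let $\rho_0>0$, and let $U:D_{r_0}\to G_{\rho_0}$ be a bounded holomorphic
solution of $\partial_zU=\cN(U)$. For any $\rho_1<\rad U(0)$, the function $U$
is bounded in $G_{\rho_1}$ on some disc centered at $0$.
\end{prop}

\begin{proof}
We may assume that $\rho_1>\rho_0$. Choose $\rho_2\in\,]\rho_1,\rad U(0)[$,
set $\kappa:=\rho_2-\rho_1$, and let $M>0$ be an upper bound for
$\|U(0)\|_{\rho_2}$ and for $\sup_{D_{r_0}}\|U\|_{\rho_0}$. By \eqref{prod1},
there is a constant $L=L(M,\rho_0,\rho_2)$ such that
\begin{equation}\label{lip}
\|\cN(f)-\cN(g)\|_{\sigma-\ell}\leq L\ell^{-2}\|f-g\|_\sigma
\end{equation}
whenever $\rho_0/2\leq\sigma\leq\rho_2$, $0<\ell\leq\sigma$ and
$\|f\|_\sigma,\|g\|_\sigma\leq2M$. We set $\gamma:=\kappa^2/(8L)$.

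\smallskip\noindent
\emph{Step 1: an approximate solution.} Define
$$
V_{-1}:=0\,,\qquad V_j(z):=U(0)+\int_0^z\cN(V_{j-1}(z'))\,dz'
\quad\hbox{for }j\geq0\,.
$$
These are polynomials in $z$, with coefficients in $G_\sigma$ for all
$\sigma<\rho_2$. Let $0<r\leq\min(\gamma,r_0)$ and let $N\geq1$ be the integer
part of $\gamma/r$. For $1\leq j\leq N$, set
$$
\ell_j:=\frac\kappa{2\sqrt{jN}}\,,\qquad
\sigma_j:=\rho_2-\ell_1-\dots-\ell_j\,,
$$
and let $\sigma_0:=\rho_2$. Then $\sigma_N\geq\rho_1$ and
$L\ell_j^{-2}=jN/(2\gamma)\leq j/(2r)$. We claim that for $z\in D_r$ and
$0\leq j\leq N$,
\begin{equation}\label{picard}
\|V_j(z)-V_{j-1}(z)\|_{\sigma_j}\leq M\Bigl(\frac{|z|}{2r}\Bigr)^j\,.
\end{equation}
This is clear for $j=0$. If it holds up to $j-1$, then $V_{j-1}$ and $V_{j-2}$
are bounded by $2M$ in $G_{\sigma_{j-1}}$, so \eqref{lip} yields
$$
\|\partial_z(V_j-V_{j-1})(z)\|_{\sigma_j}\leq
\frac j{2r}\,M\Bigl(\frac{|z|}{2r}\Bigr)^{j-1}\,.
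$$
Integration along $[0,z]$ gives \eqref{picard}. Now set $V:=V_{N-1}$ and
$F:=\cN(V)-\partial_zV=\partial_z(V_N-V_{N-1})$. The above estimates show that
on $D_r$,
\begin{equation}\label{VF}
\|V\|_{\rho_1}\leq2M\quad\hbox{and}\quad
\|F\|_{\rho_1}\leq r^{-1}MN2^{-N}\,.
\end{equation}
The difference $w:=U-V$ solves \eqref{eqw} along any horizontal segment in
$D_r$. Furthermore $U-V_j=\int_0^z(\cN(U)-\cN(V_{j-1}))$. By \eqref{lip} and
induction on $j\leq N-1$, we find that $\|U-V_j\|_\sigma=O(|z|^{j+1})$ for all
$\sigma\in\,]\rho_0/2,\rho_0[$. Thus $w$ vanishes at $0$ to order at least
$N$.

\smallskip\noindent
\emph{Step 2: a gain which does not depend on $r$.} Consider the property
$$
{\rm H}(\rho,r):\qquad\|U(z)\|_\rho\leq3M\quad\hbox{for all }z\in D_r\,.
$$
Choose $r_*\in\,]0,\min(\gamma,r_0)]$ so small that for all $r\leq r_*$, with
$N$ as above and $T:=r/4$,
\begin{equation}\label{rstar}
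T\leq\rho_0^2\,,\qquad2MT^{\frac14}\leq c_1\rho_0\,,\qquad
2(N+5)2^{-N}e^{\frac{N+1}8}\leq1\,.
\end{equation}
We claim that if $r\leq r_*$, $0\leq\delta\leq\sqrt\gamma/4$ and
$\rho_0\leq\rho\leq\rho_1-\delta$, then
\begin{equation}\label{step}
{\rm H}(\rho,r)\ \Longrightarrow\ {\rm H}(\rho+\delta,r/4)\,.
\end{equation}
Indeed, ${\rm H}(\rho,r)$ and \eqref{VF} give $\|w\|_\rho\leq5M$ on $D_r$. We
apply the Schwarz lemma to the holomorphic functions
${\bf1}_{|D|\leq n}\,e^{\rho|D|}w$, which vanish at $0$ to order at least $N$,
and let $n\to\infty$. This shows that
$$
\|w\|_\rho\leq5M2^{-N}\quad\hbox{on }D_{r/2}\,.
$$
Let $z\in D_{r/4}$. The segment $[z-T,z]$ lies in $D_{r/2}$, and we use
Lemma~\ref{key} on it. By \eqref{VF}, Inequality \eqref{defA} holds with
$$
A:=T^{\frac14}M(N+5)2^{-N}\,,\quad\hbox{while}\quad
\frac{\delta^2}{2T}\leq\frac\gamma{8r}\leq\frac{N+1}8\,.
$$
Hence \eqref{rstar} gives $2e^{\delta^2/2T}A\leq MT^{\frac14}$, and both
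conditions in \eqref{small} are satisfied. The lemma yields
$\|w(z)\|_{\rho+\delta}\leq M$. Together with \eqref{VF}, this proves
\eqref{step}.

\smallskip\noindent
\emph{Step 3: conclusion.} Property ${\rm H}(\rho_0,r_*)$ holds by the choice
of $M$. Take an integer $m\geq4(\rho_1-\rho_0)/\sqrt\gamma$ and apply
\eqref{step} $m$ times with $\delta=(\rho_1-\rho_0)/m$. We obtain
${\rm H}(\rho_1,4^{-m}r_*)$.
\end{proof}

\begin{proof}[Proof of Theorem {\rm\ref{main1}}]
Let $\rho_0,\tau,\e_0,C_0$ be given by Theorem~\ref{classical}.

\smallskip\noindent
(a) We first recall why $u$ is analytic in time with values in $G_{\rho_0}$,
a fact which goes back to \cite{FT}. Let $M_0>0$ bound $\|u(t)\|_{\rho_0}$ for
$|t-t_0|\leq\tau$. For small $h>0$, consider the sector
$S:=\{0<|z|<2h\,,\ |\arg z|<\pi/4\}$ and the map
$$
U\longmapsto e^{z\D}u(t_0-h)+z\int_0^1e^{(1-\theta)z\D}
Q\bigl(U(\theta z),U(\theta z)\bigr)\,d\theta\,.
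$$
As ${\rm Re}\,z\geq|z|/2$ on $S$, Inequality \eqref{prod2} shows that the
bilinear part has norm at most $C\rho_0^{-1}h^{\frac14}$ on the space of
bounded holomorphic functions from $S$ to $G_{\rho_0}$. So for $h$ small, the
map is a contraction of the ball of radius $2M_0$. It is also a contraction of
the corresponding ball of $L^\infty(]0,2h[;G_{\rho_0})$, hence its fixed point
coincides with $u(t_0-h+\cdot)$ on $]0,2h[$. Since $S$ contains $h+D_{h/2}$,
the solution $u$ extends to a bounded holomorphic function from $t_0+D_{h/2}$
to $G_{\rho_0}$. The equation $\partial_zu=\cN(u)$ holds on this disc by
analytic continuation.

Now choose $\rho_1\in\,]\rho,R(t_0)[$. By Proposition~\ref{backward}, $u$ is
bounded in $G_{\rho_1}$ on a smaller disc. There it is the uniform limit in
$G_\rho$ of the holomorphic functions ${\bf1}_{|D|\leq n}u$. This proves (a).

\smallskip\noindent
(b) We may assume that $\rho\geq\rho_0$ and $v_0\neq u_0$. By (a), we can fix
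$T\leq\min(\rho_0^2,\tau/2)$ such that
$T^{\frac14}\|u(s)\|_\rho\leq c_1\rho_0$ for $|s-t_0|\leq2T$. For
$|t-t_0|\leq T$, we apply Lemma~\ref{key} on $[t-T,t]$ to $w=v-u$, $V=u$ and
$F=0$, starting from the radius $\rho_0$ and with $\delta=\rho-\rho_0$. By
Theorem~\ref{classical}, we may take
$A=C_0T^{\frac14}\|v_0-u_0\|_{H^{\frac12}}$. Then \eqref{small} holds if
$\|v_0-u_0\|_{H^{\frac12}}$ is small enough, and we get
$$
\|v(t)-u(t)\|_\rho\leq
2C_0\,e^{\frac{\delta^2}{2T}}\|v_0-u_0\|_{H^{\frac12}}\,.
$$
In particular $\rad v(t)\geq\rho$ for all $(t,v_0)$ close to $(t_0,u_0)$. As
$\rho<R(t_0)$ is arbitrary, the lower semicontinuity follows.
\end{proof}

\section{Proof of Theorem \ref{main2}}

By Theorem~\ref{main1}, every time in $]0,T^*(u_0)[$ is the center of a disc
$\Omega$ on which $u$ is bounded and holomorphic with values in some
$G_{\rho_0}$, $\rho_0>0$. We set $R(z):=\rad u(z)$ for $z\in\Omega$. We refer
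to \cite{Ra} for the potential theory used below.

\begin{lemme}\label{super}
On $\Omega$, the function $R$ is either superharmonic or identically
$+\infty$.
\end{lemme}

\begin{proof}
Proposition~\ref{backward} applies at each point of $\Omega$, so $R$ is lower
semicontinuous. Let $M>0$ bound $\|u\|_{L^2}$ on $\Omega$, and set
$$
\psi_n(z):=-\frac1n\log\Bigl(M^{-1}
\bigl\|{\bf1}_{n\leq|D|<n+1}\,u(z)\bigr\|_{L^2}\Bigr)\geq0\,.
$$
The logarithm of the norm of a holomorphic function is subharmonic or
identically $-\infty$. Hence $\psi_n(z)$ is at least the mean of $\psi_n$ over
any circle centered at $z$ which bounds a closed disc in $\Omega$. By the
Cauchy-Hadamard formula, $R=\liminf_{n\to\infty}\psi_n$. Fatou's lemma shows
that $R$ satisfies the same mean value inequality.
\end{proof}

\begin{lemme}\label{beurling}
If $g$ is superharmonic near $0$ and $g(0)=0$, then
$\displaystyle\liminf_{h\to0^+}g(h)/\sqrt h\leq0$.
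\end{lemme}

\begin{proof}
Suppose that $g(h)\geq c\sqrt h$ for small $h>0$, with $c>0$. The even function
$\widetilde g(\zeta):=g(\zeta^2)$ is superharmonic near a closed disc
$\overline{D_{s_0}}$, hence bounded from below on it, and
$\widetilde g(x)\geq c|x|$ on $[-s_0,s_0]$. For $\zeta=x+iy=se^{i\theta}$ with
$0\leq\theta\leq\pi$, define
$$
H(\zeta):=\frac{2c}\pi\Bigl(y\log\frac1s+x\Bigl(\frac\pi2-\theta\Bigr)\Bigr)
-B\bigl(x^2-y^2+2s_0y\bigr)\,.
$$
The first bracket is ${\rm Im}\,(\zeta\log(i/\zeta))$, so $H$ is harmonic in the
upper half of $D_{s_0}$ and continuous on its closure. On the diameter,
$H(x)\leq c|x|$. On the half circle, $x^2-y^2+2s_0y\geq s_0^2$. Thus if $B$ is
large, $H\leq\widetilde g$ on the boundary of the half disc, and therefore
inside. Since $x(\frac\pi2-\theta)\geq x^2/s$, we obtain for small $s$
$$
\widetilde g(\zeta)\geq y\Bigl(\frac{2c}\pi\log\frac1s-2Bs_0\Bigr)
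+x^2\Bigl(\frac{2c}{\pi s}-B\Bigr)\geq0\,.
$$
Being even, $\widetilde g$ has a local minimum at $0$. It is then constant near
$0$, which contradicts $\widetilde g(x)\geq c|x|$.
\end{proof}

\begin{proof}[Proof of Theorem {\rm\ref{main2}}]
We set $c_*:=c_1^2/64$. Let $t$ be a positive time at which $R(t)$ is finite,
and write $\bar R:=R(t)$. By Theorem~\ref{main1}, $u$ is continuous near $t$
with values in $G_{\bar R/2}$. We apply Lemma~\ref{key} to $w=u(t+\cdot)$, with
$V=F=0$, $\rho_0=\bar R/2$ and $A=2\sqrt{c_*}\,\bar R$. Since
$e^{\frac12}A\leq c_1\rho_0$, we find that for $T$ small enough,
$\rho\geq\bar R/2$ and $0\leq\delta\leq\sqrt T$,
\begin{equation}\label{gain}
\sup_{0<s\leq T}s^{\frac12}\|e^{\frac s2\D}u(t)\|_\rho^2\leq4c_*\bar R^2
\quad\Longrightarrow\quad R(t+T)\geq\rho+\delta\,.
\end{equation}

\smallskip\noindent
(a) Inequality \eqref{nogrowth} follows from Lemmas~\ref{super} and
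\ref{beurling}, with $g(z)=R(t+z)-\bar R$. Assume that \eqref{spectrum} fails.
Then there is $K_0>0$ such that, with $K_j:=2^jK_0$,
$$
\int_{K_j}^{2K_j}e^{2\bar Rk}E(t,k)\,dk\leq c_*\bar R^2K_j
\quad\hbox{for all }j\geq0\,.
$$
As $\sum_jK_je^{-sK_j^2}\leq2\int_0^\infty e^{-sk^2}dk=\sqrt{\pi/s}$, we infer
that
$$
s^{\frac12}\|e^{\frac s2\D}u(t)\|_{\bar R}^2\leq
s^{\frac12}e^{2\bar RK_0}\|u(t)\|_{L^2}^2+\sqrt\pi\,c_*\bar R^2\,.
$$
The right-hand side is less than $4c_*\bar R^2$ for small $s$. By \eqref{gain}
with $\rho=\bar R$ and $\delta=\sqrt T$, we get $R(t+T)\geq\bar R+\sqrt T$ for
all small $T$. This contradicts \eqref{nogrowth}.

\smallskip\noindent
(b) It is enough to consider the times in a disc $\Omega'\Subset\Omega$, with
$R$ superharmonic on $\Omega$, since countably many such discs cover the times
where $R$ is finite. By the Riesz decomposition theorem, there is a finite
positive measure $\mu$ with compact support such that
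$$
z\longmapsto R(z)+\int\log|z-\zeta|\,d\mu(\zeta)
$$
extends to a harmonic function on $\Omega'$. For $\beta\in\,]\frac12,1[$, let
$Z_\beta$ be the set of real $t\in\Omega'$ such that
$\limsup_{s\to0}s^{-\beta}\mu(t+D_s)=\infty$. Its $\beta$-dimensional Hausdorff
measure is zero \cite[Theorem 6.9]{Ma}. Thus $Z:=\bigcap_\beta Z_\beta$ has
dimension at most $\frac12$.

Let $t\notin Z$. For some $\beta\in\,]\frac12,1[$ we have
$\mu(t+D_s)\leq Cs^\beta$ for all $s>0$. Hence, for small $z$,
\begin{equation}\label{holder}
\begin{aligned}
\bar R-R(t+z)&\leq C|z|+\int\log\Bigl(1+\frac{|z|}{|t-\zeta|}\Bigr)
d\mu(\zeta)\\
&=C|z|+\int_0^\infty\frac{|z|\,\mu(t+D_s)}{s(s+|z|)}\,ds\leq C_t|z|^\beta\,.
\end{aligned}
\end{equation}
Assume that \eqref{leray} fails at $t$. Then
$\kappa\|u(t)\|_{\bar R-\kappa}^2\leq c_*\bar R^2$ for arbitrarily small values
of $\kappa>0$. For such $\kappa$ and for $4\kappa^2\leq T\leq16\kappa^2$, we may
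apply \eqref{gain} with $\rho=\bar R-\kappa$ and $\delta=2\kappa$. This gives
$R(t+T)\geq\bar R+\kappa$. In view of \eqref{holder}, the superharmonic function
$$
z\longmapsto R(t+32\kappa^2z)-\bar R+C_t(32\kappa^2)^\beta
$$
is nonnegative on $D_1$, and at least $\kappa$ on the segment
$[\frac18,\frac12]$. Let $\omega>0$ be the harmonic measure at $0$ of this
segment in $D_1\setminus[\frac18,\frac12]$. The minimum principle gives
$C_t(32\kappa^2)^\beta\geq\omega\kappa$. As $2\beta>1$, this is false for small
$\kappa$, and the theorem is proved.
\end{proof}

\section{Proof of Corollary \ref{coro}}

Either assumption in (a) implies that $R(t)\geq\rho$ and that
$$
\lim_{K\to\infty}\frac1K\int_K^{2K}e^{2\rho k}E(t,k)\,dk=0\,.
$$
By \eqref{spectrum}, the equality $R(t)=\rho$ is impossible, so $R(t)>\rho$. If
$E(t,k)\asymp k^\alpha e^{-2\rho k}$, then $R(t)=\rho$, and therefore $\alpha$
cannot be negative.

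To prove (b), assume that $u(t_0)\in G_\rho$. Then $R(t_0)>\rho$ by (a), and
Theorem~\ref{main1} shows that $v(t)\in G_\rho$ for all $(t,v_0)$ close to
$(t_0,u_0)$. \qed

\begin{rmk}\label{torus}
The results also hold for mean free solutions on $(\R/2\pi\mathbb Z)^3$.
Integrals in frequency become sums, and $c_*R(t)^2$ is replaced by a positive
constant depending on $R(t)$. Theorem~\ref{classical} is equally classical in
this setting, and only the bound for $I(\xi)$ in Lemma~\ref{product} has to be
modified. Let $\eta\in\mathbb Z^3\setminus\{0\}$ and let $\eta'$ lie in the unit
cube centered at $\eta$. Then
$$
p(\eta')\leq p(\eta)+2\quad\hbox{and}\quad
\frac{|\xi\wedge\eta|}{|\eta|}\leq2\,\frac{|\xi\wedge\eta'|+k}{|\eta'|}\,.
$$
As $p(\eta)\geq2(|\eta|-k)$, the lattice sum which replaces $I(\xi)$ is at most
$$
8e^{4\rho}\Bigl(I(\xi)+k^2\int_{\R^3}|\eta|^{-2}e^{-2\rho p}\,d\eta\Bigr)
\leq C_\rho k^3\quad\hbox{for }k\geq1\,.
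$$
So Lemma~\ref{product} holds with a constant which depends on $\rho$, locally
uniformly in $\rho>0$. In Lemma~\ref{key} the constant $c_1$ then depends on
$\rho_0$, and the remaining arguments are unchanged.
\end{rmk}

\end{document}
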